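\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\JJ}{\mathscr J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Tor}{Tor}

\title{Multilinear polynomials attain all nilpotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification} (2020). 16R99, 16S50, 16W50, 13D40}
\keywords{Multilinear noncommutative polynomial, L'vov-Kaplansky conjecture, nilpotent matrix, graded polynomial, Hilbert series.}

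\begin{document}

\begin{abstract}
Let $F$ be an algebraically closed field and let $f$ be a multilinear polynomial with a nonscalar value on $M_n(F)$. We prove that every weighted shift, and hence every nilpotent matrix, is a value of $f$. There is no restriction on $n$, on the degree of $f$, or on the characteristic of $F$. We also prove the $\Z_n$-graded version of the L'vov-Kaplansky conjecture in every nonzero degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field, let $n\ge 2$, and write $A=M_n(F)$. The {\em image} of a noncommutative polynomial $f\in F\langle X_1,\dots,X_m\rangle$ is the set $f(A)$ of all its values on $A$. This set is closed under conjugation. The polynomial $f$ is {\em multilinear} if each of its monomials contains each variable exactly once. We call $f$ {\em nonscalar on $A$} if $f(A)$ contains a nonscalar matrix, that is, if $f$ is neither an identity nor a central polynomial of $A$.

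According to the {\em L'vov-Kaplansky conjecture}, the image of a multilinear polynomial on $A$ is a vector space. For a nonscalar $f$, this means that $f(A)$ is either $A$ or the space of traceless matrices. The conjecture was proved for $n=2$ and quadratically closed $F$ by Kanel-Belov, Malev, and Rowen \cite{KBMR2}, who also obtained partial results for $n=3$ \cite{KBMR3}. Over $\C$, it holds for polynomials of degree three \cite{DK, V3}. Vitas showed that nonzero multilinear polynomials are surjective on unital algebras with a surjective inner derivation \cite{V1}, and has recently proved the conjecture over $\C$ when $n$ is sufficiently large in terms of the degree of $f$ \cite{Va}. Further background can be found in the surveys \cite{BM, KBMRY}.

Much less is known when both $n$ and $f$ are arbitrary. In that case $f$ may vanish identically on all smaller matrix algebras, and it is hard to extract information from its coefficients. Evaluating a nonscalar multilinear $f$ on matrix units shows that the nilpotent matrices of rank one lie in $f(A)$. Over an infinite field, $f(A)$ also contains a matrix with minimal polynomial $x^n-\gamma$ for some $\gamma\ne0$ \cite{KBMRp}. As far as we know, no nilpotent matrix of rank greater than one has been shown to be a value in this generality. Our first result confirms the conjecture on the whole nilpotent cone.

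\begin{theorem}\label{tnil}
Let $F$ be algebraically closed. If a multilinear polynomial $f$ is nonscalar on $M_n(F)$, then every nilpotent matrix in $M_n(F)$ is a value of $f$.
\end{theorem}

This comes from a theorem on gradings. Index rows and columns by $\Z_n=\Z/n\Z$, denote the matrix units by $E_{s,t}$, and set
\[
 A_k=\operatorname{span}\{E_{s,s+k}\mid s\in\Z_n\},\qquad k\in\Z_n.
\]
These spaces form the canonical (or Vasilovsky) $\Z_n$-grading of $A$. By a {\em weighted shift} we mean an element of some $A_k$ with $k\neq0$. Zero weights are allowed, so every nilpotent matrix in Jordan form is a weighted shift.

\begin{theorem}\label{tgr}
Let $F$ be algebraically closed and let $f(X_1,\dots,X_m)$ be multilinear.
\begin{enumerate}
\item[(a)] If $k_1,\dots,k_m\in\Z_n$ have a nonzero sum $k$, then the set of values of $f$ on $A_{k_1}\times\dots\times A_{k_m}$ is either $\{0\}$ or $A_k$.
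\item[(b)] If $f$ is nonscalar on $A$, then every weighted shift is a value of $f$.
\end{enumerate}
\end{theorem}

The graded form of the L'vov-Kaplansky problem was introduced by Centrone and de Mello \cite{CM}; see also \cite{GM}. Da Silva and Yasumura \cite{SY} found unexpected images inside $A_0$ and asked whether the image of a multilinear graded polynomial is always a vector space. Over an algebraically closed field, part (a) gives a positive answer in all nonzero degrees.

Here are three consequences. The first shows that many semisimple matrices are attained as well. For instance, if $n$ is even and ${\rm char}(F)\ne2$, it covers all diagonalizable matrices whose eigenvalues come in pairs $\pm\lambda$.

\begin{corollary}\label{csym}
Let $F$ be algebraically closed and let $\zeta\in F$ satisfy $\zeta^n=1$ and $\zeta\ne1$. If a multilinear polynomial $f$ is nonscalar on $A$, then $f(A)$ contains every diagonalizable matrix $a$ that is similar to $\zeta a$.
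\end{corollary}

The second proves the conjecture, in every size, for products of two nonscalar multilinear polynomials in disjoint sets of variables. Polynomials that factor in this way are studied in \cite{LS}, and products of values of general polynomials on large matrices in \cite{BV}.

\begin{corollary}\label{cprod}
Let $F$ be algebraically closed, of characteristic not dividing $n$. If the multilinear polynomials $g$ and $h$ are nonscalar on $A$, then every matrix in $A$ is the product of a value of $g$ and a value of $h$.
\end{corollary}

The third does not require $F$ to be algebraically closed.

\begin{corollary}\label{cinf}
Let $F$ be infinite. If a multilinear polynomial $f$ is nonscalar on $A$, then $f(A)$ contains the nilpotent Jordan block of size $n$.
\end{corollary}

We do not prove the full conjecture. Our method says nothing about the component $A_0$ of diagonal matrices (see Remark \ref{rlim}).

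The idea of evaluating $f$ on the components $A_k$ is due to Kanel-Belov, Malev, and Rowen \cite{KBMRp}. They observed that the $n$ weights of such a value can be made simultaneously nonzero. Our task is to show that the weights can be prescribed. We do this without solving any equations. A missing value would produce a Koszul complex whose Hilbert series is incompatible with the cyclic symmetry of the grading.

The argument applies to a wider class of polynomials, and the general statement is Theorem \ref{mt}. Section \ref{s2} introduces this class and translates the problem into commutative algebra. Section \ref{s3} establishes a congruence for Hilbert series, and Section \ref{s4} derives all the results from it.

\section{Nondegenerate polynomials}\label{s2}

Let $\eps_s$, $s\in\Z_n$, be the standard basis of $\Z^n$. Giving $E_{s,t}$ the {\em weight} $\eps_s-\eps_t$ makes $A$ a $\Z^n$-graded algebra. We call the homogeneous elements of this grading {\em basic matrices}. Thus, a basic matrix is either diagonal or a scalar multiple of a matrix unit.

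A polynomial $f(X_1,\dots,X_m)$ is {\em multihomogeneous of multidegree $d=(d_1,\dots,d_m)$} if each of its monomials contains $X_i$ exactly $d_i$ times. We always assume that all $d_i$ are positive. The value of such a polynomial on basic matrices of weights $\beta_1,\dots,\beta_m$ is basic of weight $\sum_i d_i\beta_i$. In the same way, $f$ maps $A_{k_1}\times\dots\times A_{k_m}$ into $A_k$, where
\begin{equation}\label{ek}
 k=d_1k_1+\dots+d_mk_m\in\Z_n.
\end{equation}

\begin{definition}\label{dnd}
Let $k_1,\dots,k_m\in\Z_n$. A multihomogeneous polynomial $f$ is {\em nondegenerate of type $(k_1,\dots,k_m)$} if the element $k$ in \eqref{ek} is nonzero and there are basic matrices $b_i\in A_{k_i}$ such that $f(b_1,\dots,b_m)\ne0$.
\end{definition}

\begin{remark}\label{rml}
Each $A_{k_i}$ is spanned by matrix units. Hence, if $f$ is multilinear and $k\ne0$, then $f$ is nondegenerate of type $(k_1,\dots,k_m)$ as soon as it does not vanish identically on $A_{k_1}\times\dots\times A_{k_m}$.
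\end{remark}

The next lemma is well known (compare \cite{KBMR2, KBMRp}).

\begin{lemma}\label{lunits}
Let $f$ be multilinear and nonscalar on $A$. For each nonzero $k\in\Z_n$ there are $k_1,\dots,k_m$ with sum $k$ such that $f$ is nondegenerate of type $(k_1,\dots,k_m)$.
\end{lemma}

\begin{proof}
Every nonscalar matrix is similar to a nondiagonal one, so $f$ has a nondiagonal value. By multilinearity, $f(b_1,\dots,b_m)$ is nondiagonal for some matrix units $b_i$. This value is basic, and so equals $\lambda E_{s,t}$ with $\lambda\ne0$ and $s\ne t$. After conjugating all $b_i$ by a permutation matrix, we have $(s,t)=(0,k)$. Now choose $k_i$ so that $b_i\in A_{k_i}$.
\end{proof}

For the rest of this section and in Section \ref{s3}, we fix a polynomial $f$ of multidegree $d$ that is nondegenerate of type $(k_1,\dots,k_m)$. We also fix matrices $b_i$ as in Definition \ref{dnd}, and denote their weights by $\beta_i$. Since $f(b_1,\dots,b_m)$ is a nonzero basic matrix in $A_k$, there is an $s_0\in\Z_n$ such that
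\begin{equation}\label{ebeta}
 d_1\beta_1+\dots+d_m\beta_m=\eps_{s_0}-\eps_{s_0+k}.
\end{equation}

Consider the commutative polynomial ring
\[
 R=F[\,x_{i,s}\mid 1\le i\le m,\ s\in\Z_n\,]
\]
and the matrices $Y_i=\sum_s x_{i,s}E_{s,s+k_i}\in M_n(R)$. Define $p_s\in R$ by
\begin{equation}\label{ep}
 f(Y_1,\dots,Y_m)=\sum_{s\in\Z_n}p_sE_{s,s+k},
\end{equation}
and let $I$ be the ideal of $R$ generated by all $p_s$. We regard $R$ as the coordinate ring of $A_{k_1}\times\dots\times A_{k_m}$.

\begin{example}
Let $n\ge3$ and $f=X_1X_2-X_2X_1$. This polynomial is nondegenerate of type $(1,1)$, and
\[
 p_s=x_{1,s}x_{2,s+1}-x_{2,s}x_{1,s+1}.
\]
If either variable is fixed, the resulting linear map $A_1\to A_2$ has a nonzero kernel, so it is not surjective. Even here, then, both variables have to vary if we are to reach every element of $A_2$.
\end{example}

We use two gradings on $R$. Let $e_1,\dots,e_m$ be the standard basis of $\Z^m$. The {\em fine grading}, by $\Z^m\times\Z^n$, is given by
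\[
 \deg x_{i,s}=(e_i,\ \eps_s-\eps_{s+k_i}).
\]
The {\em coarse grading}, by $\Z^m$, is given by $\deg x_{i,s}=e_i$. In both gradings all homogeneous components are finite-dimensional.

Let $\sigma$ be the $F$-automorphism of $R$ with $\sigma(x_{i,s})=x_{i,s+1}$. We also write $\sigma$ for the automorphism of $\Z^n$ with $\sigma(\eps_s)=\eps_{s+1}$. Then $\sigma$ maps the fine component of degree $(a,\beta)$ onto that of degree $(a,\sigma(\beta))$.

\begin{proposition}\label{pideal}
The polynomial $p_s$ is finely homogeneous of degree $(d,\eps_s-\eps_{s+k})$, and $\sigma(p_s)=p_{s+1}$. In particular, $I$ is finely homogeneous, $\sigma(I)=I$, and all $p_s$ are nonzero.
\end{proposition}

\begin{proof}
A monomial of $p_s$ is a product of entries of the $Y_i$ along a path from $s$ to $s+k$, in which $Y_i$ is used $d_i$ times. The second components of the degrees of these entries form a telescoping sum, equal to $\eps_s-\eps_{s+k}$.

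The $(s,t)$ entry of $\sigma(Y_i)$ is the $(s+1,t+1)$ entry of $Y_i$. So $\sigma$ acts on all $Y_i$ as conjugation by one and the same permutation matrix. It therefore acts on $f(Y_1,\dots,Y_m)$ in the same way, which gives $\sigma(p_s)=p_{s+1}$. Finally, some $p_s$ is nonzero because $f(b_1,\dots,b_m)\neq0$, and hence all are.
\end{proof}

\section{A congruence for Hilbert series}\label{s3}

We begin by recalling some standard facts; see \cite[Chapter 8]{MS}. Take variables $z=(z_1,\dots,z_m)$ and $t=(t_s)_{s\in\Z_n}$. The {\em $K$-polynomial} of a finitely generated, finely graded $R$-module $M$ is the numerator of its Hilbert series:
\[
 K_M(z,t)=\Big(\sum_{a,\beta}\dim_F M_{(a,\beta)}\,z^at^\beta\Big)\prod_{i=1}^m\prod_{s\in\Z_n}\big(1-z_it_st_{s+k_i}^{-1}\big).
\]
By Hilbert's syzygy theorem, $M$ has a finite graded resolution $L_\bullet$ by finitely generated free modules. If $\mathscr B_j$ is the list of degrees of a homogeneous basis of $L_j$, then
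\begin{equation}\label{eK}
 K_M(z,t)=\sum_j(-1)^j\sum_{(a,\beta)\in\mathscr B_j}z^at^\beta.
\end{equation}
In particular, $K_M$ lies in the ring $\Lambda=\Z[z^{\pm1},t^{\pm1}]$ of Laurent polynomials.

For a finitely generated, coarsely graded module $M$ we similarly set
\[
 C_M(z)=\Big(\sum_a\dim_FM_a\,z^a\Big)\prod_{i=1}^m(1-z_i)^n.
\]
This is additive on short exact sequences. If $M$ is finely graded, then $C_M(z)=K_M(z,1)$, where $1$ means that every $t_s$ is replaced by $1$.

\begin{definition}
Let $\JJ$ be the additive subgroup of $\Lambda$ generated by the elements $z^aK_{R/Q}(z,t)$, where $a\in\Z^m$ and $Q$ is a finely homogeneous ideal containing $I$.
\end{definition}

We need three properties of $\JJ$. The first is an algebraic form of a familiar principle: when a torus acts on a variety, every cycle degenerates to an invariant one \cite{FMSS}.

\begin{lemma}\label{llift}
Let $M$ be a finitely generated, coarsely graded $R$-module that is annihilated by a power of $I$. Then $C_M(z)=P(z,1)$ for some $P\in\JJ$.
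\end{lemma}

\begin{proof}
Filter $M$ by the submodules $I^jM$, and refine this filtration by adding homogeneous generators one at a time. We obtain a finite filtration whose factors are cyclic and annihilated by $I$. Hence $C_M$ is a sum of terms $z^aC_{R/J}$, where $J$ is a coarsely homogeneous ideal containing $I$. It is enough to find, for each such $J$, a finely homogeneous ideal $Q\supseteq I$ with $C_{R/Q}=C_{R/J}$.

Order $\Z^n$ lexicographically. A nonzero element $g$ of the coarse component $R_a$ is a sum of fine components $g_\beta\in R_{(a,\beta)}$. Let $\init(g)$ be the nonzero one with the largest $\beta$. Let $Q_a$ be the span of the elements $\init(g)$ with $0\ne g\in J_a$, and let $Q=\bigoplus_aQ_a$.

Since $\init(x_{i,s}g)=x_{i,s}\init(g)$, the space $Q$ is an ideal, and it is finely homogeneous by construction. By Proposition \ref{pideal} we have $\init(p_s)=p_s$, so $Q\supseteq I$. Finally, $Q_a$ is the associated graded space of $J_a$ for the filtration by the subspaces
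\[
 J_a\cap\bigoplus_{\beta'\le\beta}R_{(a,\beta')}.
\]
Thus $\dim Q_a=\dim J_a$ for all $a$, as required.
\end{proof}

The second property is an elementary case of localization at a fixed point of a torus. This is where the matrices $b_i$ are used.

\begin{lemma}\label{lvan}
Every $P\in\JJ$ satisfies $P(t^{-\beta_1},\dots,t^{-\beta_m},t)=0$.
\end{lemma}

\begin{proof}
We may assume that $P=K_{R/Q}$, where $Q\supseteq I$ is finely homogeneous. The homomorphism
\[
 \pi:\Z^m\times\Z^n\to\Z^n,\qquad \pi(a,\beta)=\beta-\sum_{i=1}^m a_i\beta_i,
\]
turns $R$ into a $\Z^n$-graded ring and every finely graded module into a $\Z^n$-graded module. In this grading, $x_{i,s}$ has degree $\eps_s-\eps_{s+k_i}-\beta_i$.

Write $b_i=\sum_s\xi_{i,s}E_{s,s+k_i}$. As $b_i$ has weight $\beta_i$, the variable $x_{i,s}$ has degree $0$ whenever $\xi_{i,s}\ne0$. Therefore the maximal ideal $\mm$ generated by all $x_{i,s}-\xi_{i,s}$ is $\Z^n$-homogeneous, and $R/\mm=F$ lies in degree $0$. Since $f(b_1,\dots,b_m)\ne0$, the ideal $I$ is not contained in $\mm$. Hence $Q+\mm=R$.

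Let $L_\bullet$ be a resolution of $R/Q$ as in \eqref{eK}. Then $L_\bullet/\mm L_\bullet$ is a finite complex of finite-dimensional $\Z^n$-graded vector spaces. Its homology modules $\Tor_j^R(R/Q,R/\mm)$ are annihilated by both $Q$ and $\mm$, so they are zero. The Euler characteristic of the complex thus vanishes in each degree:
\[
 \sum_j(-1)^j\sum_{(a,\beta)\in\mathscr B_j}t^{\pi(a,\beta)}=0.
\]
By \eqref{eK}, the left-hand side is $P(t^{-\beta_1},\dots,t^{-\beta_m},t)$.
\end{proof}

The third property is cyclic symmetry. Let $\sigma$ act on $\Lambda$ by $\sigma(z^at^\beta)=z^at^{\sigma(\beta)}$.

\begin{lemma}\label{lsym}
If $P\in\JJ$, then $\sigma(P)\in\JJ$.
\end{lemma}

\begin{proof}
Let $Q\supseteq I$ be a finely homogeneous ideal. Then $\sigma(Q)$ is also finely homogeneous, and it contains $\sigma(I)=I$. The Hilbert series of $R/\sigma(Q)$ is obtained by applying $\sigma$ to that of $R/Q$, while the product in the definition of the $K$-polynomial is fixed by $\sigma$. Hence $\sigma(z^aK_{R/Q})=z^aK_{R/\sigma(Q)}\in\JJ$.
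\end{proof}

We now combine the last two lemmas. The underlying observation is that a cyclically invariant form of degree $1,\dots,n-1$ vanishes at $(1,\omega,\dots,\omega^{n-1})$, where $\omega$ is a primitive $n$th root of unity. It is borrowed from Springer's theory of regular elements \cite{Sp}.

Fix such an $\omega$ in $\C$. Since $K$-polynomials have integer coefficients, the characteristic of $F$ plays no role in what follows. Let $\theta:\Z^n\to\C$ be the additive map with $\theta(\eps_s)=\omega^s$. Note that $\theta(\sigma(\beta))=\omega\theta(\beta)$.

\begin{lemma}\label{lcong}
Every $P\in\JJ$ satisfies
\[
 P\big(\exp(-\theta(\beta_1)y),\dots,\exp(-\theta(\beta_m)y),1\big)\equiv0\pmod{y^n}
\]
in the power series ring $\C[[y]]$.
\end{lemma}

\begin{proof}
Define ring homomorphisms $\Phi,\Phi_0:\Lambda\to\C[[y]]$ by
\[
 \Phi(z_i)=\Phi_0(z_i)=\exp(-\theta(\beta_i)y),\qquad
 \Phi(t^\beta)=\exp(\theta(\beta)y),\qquad \Phi_0(t^\beta)=1.
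\]
We must show that $\Phi_0(P)\equiv0\pmod{y^n}$.

The sum $\sum_{\ell=0}^{n-1}\omega^{\ell j}$ vanishes for $0<j<n$. So, for every $\beta\in\Z^n$,
\[
 \sum_{\ell=0}^{n-1}\Phi\big(\sigma^\ell(t^\beta)\big)
 =\sum_{j\ge0}\frac{\theta(\beta)^jy^j}{j!}\sum_{\ell=0}^{n-1}\omega^{\ell j}
 \equiv n\pmod{y^n}.
\]
Multiplying by $\Phi(z^a)=\Phi_0(z^a)$ and summing over the terms of $P$, we get
\[
 \sum_{\ell=0}^{n-1}\Phi\big(\sigma^\ell(P)\big)\equiv n\,\Phi_0(P)\pmod{y^n}.
\]
Each $\sigma^\ell(P)$ lies in $\JJ$ by Lemma \ref{lsym}. Since $\Phi(z_i)=\Phi(t^{-\beta_i})$, Lemma \ref{lvan} shows that $\Phi$ vanishes on $\JJ$. The left-hand side is therefore zero.
\end{proof}

Only the following consequence will be needed later.

\begin{proposition}\label{pkey}
There is no $P\in\JJ$ with $P(z,1)=(1-z^d)^{n-1}$.
\end{proposition}

\begin{proof}
By \eqref{ebeta}, the substitution in Lemma \ref{lcong} sends $z^d$ to $\exp(-cy)$, where
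\[
 c=\theta(\eps_{s_0}-\eps_{s_0+k})=\omega^{s_0}(1-\omega^k).
\]
We have $c\ne0$, because $k\ne0$ in $\Z_n$. Consequently,
\[
 \big(1-\exp(-cy)\big)^{n-1}\equiv c^{n-1}y^{n-1}\not\equiv0\pmod{y^n},
\]
and Lemma \ref{lcong} applies.
\end{proof}

\section{Main theorem}\label{s4}

\begin{theorem}\label{mt}
Let $F$ be algebraically closed, let $f$ be a multihomogeneous polynomial that is nondegenerate of type $(k_1,\dots,k_m)$, and let $k$ be given by \eqref{ek}. Then $f$ maps $A_{k_1}\times\dots\times A_{k_m}$ onto $A_k$.
\end{theorem}

\begin{proof}
We keep the notation of Sections \ref{s2} and \ref{s3}. Suppose that
\[
 w=\sum_{s\in\Z_n}w_sE_{s,s+k}
\]
is not a value of $f$ on $A_{k_1}\times\dots\times A_{k_m}$. Since $0$ is a value, $w_r\ne0$ for some $r$. Multiplying the first argument of $f$ by $\mu\in F$ multiplies the value by $\mu^{d_1}$. As $F$ is algebraically closed, no nonzero multiple of $w$ is a value either.

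Consider the $n-1$ polynomials
\[
 q_s=w_rp_s-w_sp_r,\qquad s\in\Z_n\setminus\{r\},
\]
which all lie in the coarse component $R_d$. Let $J$ be the ideal they generate. At a common zero of the $q_s$, the value of $f$ is a multiple of $w$, and so it is $0$. Thus all $p_s$ vanish on the zero set of $J$. By Hilbert's Nullstellensatz,
\begin{equation}\label{erad}
 I^N\subseteq J\quad\text{for some }N\ge1.
\end{equation}

Now form the Koszul complex of the $q_s$ over $R$. It is a complex of coarsely graded modules, whose $j$th term is free on $\binom{n-1}{j}$ generators of degree $jd$. Denote its homology modules by $H_j$. Additivity gives
\begin{equation}\label{ekos}
 \sum_{j=0}^{n-1}(-1)^jC_{H_j}(z)=\sum_{j=0}^{n-1}(-1)^j\binom{n-1}{j}z^{jd}=(1-z^d)^{n-1}.
\end{equation}

Each $H_j$ is finitely generated. It is annihilated by $J$, since multiplication by any $q_s$ on the Koszul complex is homotopic to zero (see \cite[Chapter 17]{E}). By \eqref{erad}, it is then annihilated by $I^N$. Lemma \ref{llift} provides $P_j\in\JJ$ with $P_j(z,1)=C_{H_j}(z)$. In view of \eqref{ekos}, the element $P=\sum_j(-1)^jP_j$ of $\JJ$ satisfies
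\[
 P(z,1)=(1-z^d)^{n-1}.
\]
This contradicts Proposition \ref{pkey}.
\end{proof}

\begin{remark}\label{rlim}
Neither condition in Definition \ref{dnd} can be dropped. If $k_1+k_2=0$, then the commutator maps $A_{k_1}\times A_{k_2}$ into the traceless part of $A_0$. In fact, when ${\rm char}(F)$ does not divide $n$, every subspace of $A_0$ that is invariant under the cyclic permutation of the diagonal entries is the image of a multilinear graded polynomial \cite{SY}.

As for the second condition, let $n\ge3$ and consider $X_1^2$ as a map $A_1\to A_2$. This map is nonzero, but it vanishes on basic matrices. Here $p_s=x_{1,s}x_{1,s+1}$, so no value has exactly one zero weight.
\end{remark}

It remains to deduce the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{tnil} and \ref{tgr}]
Part (a) of Theorem \ref{tgr} follows from Theorem \ref{mt} and Remark \ref{rml}, and part (b) from Theorem \ref{mt} and Lemma \ref{lunits}. The Jordan form of a nilpotent matrix lies in $A_1$, and $f(A)$ is closed under conjugation. This proves Theorem \ref{tnil}.
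\end{proof}

\begin{proof}[Proof of Corollary \ref{csym}]
Let $q\ge2$ be the multiplicative order of $\zeta$, and put $k=n/q$. The nonzero eigenvalues of $a$, counted with multiplicity, fall into groups of the form $\lambda,\zeta\lambda,\dots,\zeta^{q-1}\lambda$. Since $q$ divides $n$, it also divides the multiplicity of the eigenvalue $0$. So the whole spectrum consists of $k$ such groups, given by scalars $\lambda_j$, $j\in\Z/k\Z$, some of which may be zero.

The weighted shift
\[
 w=\sum_{s\in\Z_n}\lambda_{s\bmod k}E_{s,s+k}
\]
is similar to the direct sum of the matrices $\lambda_ju$, where $u$ is the permutation matrix of a $q$-cycle. The matrix $u$ has the $q$ distinct eigenvalues $1,\zeta,\dots,\zeta^{q-1}$. Hence $w$ is similar to $a$, and Theorem \ref{tgr}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cprod}]
We use two known factorization theorems.
\begin{enumerate}
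\item[(i)] A singular square matrix over a field is a product of two nilpotent matrices, unless it is a nonzero nilpotent $2\times2$ matrix. This is the case of the main theorem of \cite{ST} in which all prescribed eigenvalues are zero.
\item[(ii)] Let $a\in A$ be invertible and nonscalar, and suppose that $\det a=\prod_{j=1}^n\mu_j\nu_j$ with $\mu_j,\nu_j\in F$. Then $a=bc$, where $b$ has eigenvalues $\mu_1,\dots,\mu_n$ and $c$ has eigenvalues $\nu_1,\dots,\nu_n$ \cite{So}.
\end{enumerate}

Let $a\in A$ be singular. Outside the exceptional case, (i) and Theorem \ref{tnil} give the result. In the exceptional case, $n=2$ and $a$ is similar to ${\rm diag}(1,-1)E_{0,1}$. The first factor lies in $g(A)$ by Corollary \ref{csym}, and the second lies in $h(A)$ by Theorem \ref{tnil}.

If $a=\lambda1$, then $a=(\lambda u)u^{-1}$, where $u=\sum_sE_{s,s+1}$. Both factors are weighted shifts.

Finally, let $a$ be invertible and nonscalar. Take a primitive $n$th root of unity $\zeta\in F$, and choose $\gamma\in F$ with $\gamma^n\prod_{j=1}^n\zeta^{2j}=\det a$. Apply (ii) with $\mu_j=\zeta^j$ and $\nu_j=\gamma\zeta^j$. The matrices $b$ and $c$ have distinct eigenvalues and are similar to $\zeta b$ and $\zeta c$, respectively. By Corollary \ref{csym}, $b\in g(A)$ and $c\in h(A)$.
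\end{proof}

\begin{proof}[Proof of Corollary \ref{cinf}]
Apply Lemma \ref{lunits} with $k=1$, and let $p_0,\dots,p_{n-1}\in R$ be given by \eqref{ep}. Put $p=p_0\cdots p_{n-2}$. By Theorem \ref{mt}, there is a point over the algebraic closure of $F$ at which $p_{n-1}$ vanishes and $p$ does not. Hence the nonzero polynomial $p_{n-1}$ has an irreducible factor $\rho\in R$ that does not divide $p$.

Since $f$ is multilinear, $\rho$ has degree at most one in each variable. So $\rho=ux+v$, where $x$ is one of the variables, $u$ and $v$ are polynomials in the remaining variables, and $u\ne0$. Let $L$ be the field of rational functions in these remaining variables. By Gauss's lemma, $\rho$ does not divide $p$ in $L[x]$. Therefore, substituting $x=-v/u$ in $p$ gives a nonzero element of $L$.

As $F$ is infinite, we can assign values in $F$ to the remaining variables so that both $u$ and this element are nonzero. Taking $x=-v/u$, we obtain a point over $F$ with $p_{n-1}=0$ and $p_0\cdots p_{n-2}\ne0$. The corresponding value of $f$ has nonzero entries exactly on the first superdiagonal. It is thus similar over $F$ to the nilpotent Jordan block of size $n$.
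\end{proof}

\end{document}
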